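\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\kav}{\kappa^{\mathrm{Avg}}_\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathsf H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Finite-thickness conductivity bounds for shell lattice metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Liu proved that, in the limit of vanishing thickness, the average conductivity of a shell lattice is at most $2/3$ of its volume fraction $\rho$, with equality exactly for minimal surfaces. We remove the limit. A shell of half-thickness $\eps$ around any periodic surface of genus $g\ge1$, in a cell of volume $|Y|$, has average conductivity at most $\frac23\rho+C(g-1)\eps^3/|Y|$. The constant depends only on a bound $\lambda<1$ for the ratio of $\eps$ to the smallest radius of curvature. Below an absolute threshold for $\lambda$, the best constant is exactly $16\pi/3$. For triply periodic minimal surfaces this constant is valid at every admissible thickness, and at least one third of the genus term is always realized. Consequently, thin minimal shells exceed $\frac23\rho$ but miss the Hashin--Shtrikman bound at order $\rho^2$. We also approximate the conductivity of an arbitrary shell to fifth order in the thickness.
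\end{abstract}

\section{Introduction}

A shell lattice is the periodic solid obtained by giving a surface a uniform thickness. Lattices built on triply periodic minimal surfaces (TPMS) conduct heat particularly well, and Zhang and Liu~\cite{ZL} explained why. They showed that, for a fixed middle surface, the effective conductivity divided by the volume fraction converges as the half-thickness $\eps$ tends to zero. They called the limit the \emph{asymptotic directional conductivity} (ADC). For a base material of unit conductivity, its average over directions is at most $2/3$, with equality exactly for minimal surfaces. They also proved that the resulting approximation of the conductivity has error $O(\eps^3)$.

These results fix the surface and then shrink the thickness. In design, the thickness is given and the surface varies. An error term that depends on the surface in an unspecified way gives no bound for that problem. It leaves open whether folds, corrugations or necks on the scale of the thickness can do much better than the limit predicts.

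In this paper we bound the conductivity at finite thickness, uniformly over surfaces. The gain over the asymptotic bound is at most a constant times $\eps^3$ per handle, whatever the area, the period lattice or the derivatives of the curvature (Theorem~\ref{thm:general}). We find the sharp constant for all shells that are thin relative to their radii of curvature (Theorem~\ref{thm:sharp}). For minimal surfaces we prove the same bound at every admissible thickness, together with a matching lower bound (Theorem~\ref{thm:tpms}). Finally, we identify the $O(\eps^3)$ term of~\cite{ZL} for every surface and direction (Theorem~\ref{thm:fifth}).

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the results and gives the shorter proofs. Section~\ref{sec:concl} records what remains open. Theorems~\ref{thm:general} and~\ref{thm:sharp} are proved in the appendices.

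\section{Related work}\label{sec:related}

\subsection{Bounds for thin structures}
The value $2/3$ for diffusion on a cubic minimal surface goes back to Anderson and Wennerstr\"om~\cite{AW}. Huang~\cite{Huang} proved that a singular medium attains the upper Wiener bound exactly when it comes from a stationary varifold. This extends the zero-thickness equality case far beyond smooth surfaces. At finite volume fraction, the general upper bound is that of Hashin and Shtrikman~\cite{HS}. It exceeds $\frac23\rho$ by a term of order $\rho^2$ and does not use the shell geometry.

\subsection{Thickness corrections}
Ogawa~\cite{Ogawa} formally derived the curvature correction to diffusion in a thin curved layer. Theorem~\ref{thm:fifth} is a rigorous counterpart for the cell problem. Like the estimate in~\cite{ZL}, it concerns one fixed surface, whereas Theorems~\ref{thm:general}--\ref{thm:tpms} are uniform.

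\subsection{Geometric tools}
Our proofs borrow several ideas. The energy of the generalized Gauss map of a minimal surface is fixed by its degree~\cite{CO}; Lemma~\ref{lem:gauss} is an approximate version of this fact. We select smoothing scales by the energy pigeonhole argument familiar from regularity lemmas~\cite{Tao}. The comparison surface in Appendix~\ref{app:sharp} is one implicit time step of mean curvature flow, as in~\cite{ATW,LS}. Derivatives of the curvature are controlled by Simons' identity~\cite{Simons}.

\section{Shell lattice metamaterial}\label{sec:model}

Let $\mathbb T^3$ be any flat torus, of volume $|Y|$. Let $\Sigma\subset\mathbb T^3$ be a smooth, closed, connected surface of genus $g$ with unit normal $n$. Its shape operator $B=-dn$ has eigenvalues $k_1,k_2$. We write $K=k_1k_2$ and $\Pi=I-nn^\top$.

We call $\eps$ \emph{admissible} if $(y,t)\mapsto x=y+tn(y)$ is a smooth embedding of $\Sigma\times[-\eps,\eps]$. The shell $\Omega$ is the image of $\{|t|<\eps\}$. Admissibility forces
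\[
\lambda:=\eps\max_\Sigma\max(|k_1|,|k_2|)<1 .
\]
The volume element is $\mu\,dt\,dA$ with $\mu=(1-tk_1)(1-tk_2)$, and the volume fraction is $\rho=|\Omega|/|Y|$.

The base material has conductivity $1$. The effective matrix $k_\eps$ and its average are defined by
\[
p\cdot k_\eps p=\frac1{|Y|}\min_{u\in H^1(\Omega)}\int_\Omega|p+\nabla u|^2,\qquad \kav=\tfrac13\tr k_\eps .
\]
Summing over three orthonormal directions gives, with the Frobenius norm,
\begin{equation}\label{eq:T}
T:=3|Y|\kav=\min\Big\{\int_\Omega|\nabla U|^2:\ U=x+V,\ V\in H^1(\Omega;\R^3)\Big\}.
\end{equation}
The gradient $J$ of the minimizer satisfies
\begin{equation}\label{eq:EL}
\int_\Omega J:\nabla V=0\qquad\text{for all }V\in H^1(\Omega;\R^3).
\end{equation}
A shell of genus $0$ has $k_\eps=0$, so we assume $g\ge1$. By Gauss--Bonnet, $-\int_\Sigma K=4\pi(g-1)$.

For a function $f$ on $\Sigma$, we regard the derivative $df$ as a matrix annihilating $n$; thus $dy=\Pi$. If $f$ is extended constantly along normals, then
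\begin{equation}\label{eq:grad}
\nabla f=df\,(I-tB)^{-1},\qquad \mu\nabla f=df\,(\Pi-tB^*),
\end{equation}
where $B^*$ is $B$ with $k_1$ and $k_2$ interchanged. A field $U=y+f(y,t)n$ has, in a principal frame,
\begin{equation}\label{eq:density}
|\nabla U|^2=(\partial_tf)^2+\sum_{i=1,2}\frac{(1-fk_i)^2+(\partial_if)^2}{(1-tk_i)^2}.
\end{equation}

\section{Finite-thickness analysis}\label{sec:results}

\subsection{Upper bound of the average conductivity}

Our first result covers every admissible shell.

\begin{theorem}\label{thm:general}
For each $\lambda_*<1$ there is a constant $C(\lambda_*)$ such that every shell lattice with $\lambda\le\lambda_*$, in any flat torus, satisfies
\begin{equation}\label{eq:general}
\kav\le\frac23\rho+C(\lambda_*)\frac{(g-1)\eps^3}{|Y|}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:general}. Dividing by $\rho$ and letting $\eps\to0$ recovers the bound $2/3$ of~\cite{ZL}. The next theorem, proved in Appendix~\ref{app:sharp}, determines the constant.

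\begin{theorem}\label{thm:sharp}
There is an absolute constant $\lambda_0>0$ such that every shell lattice with $\lambda\le\lambda_0$ satisfies
\begin{equation}\label{eq:sharp}
\kav\le\frac23\rho+\frac{16\pi}{3}\,\frac{(g-1)\eps^3}{|Y|}.
\end{equation}
Equality holds if and only if $\Sigma$ is planar.
\end{theorem}

There is no remainder term in \eqref{eq:sharp}. Theorem~\ref{thm:tpms} shows that $16\pi/3$ cannot be lowered.

\subsection{The conductivity of TPMS}

\begin{theorem}\label{thm:tpms}
If $\Sigma$ is minimal, then for every admissible $\eps$,
\[
\max\Big\{\frac13,\,1-3\lambda^2\Big\}\,\frac{16\pi}{3}\frac{(g-1)\eps^3}{|Y|}\ \le\ \kav-\frac23\rho\ \le\ \frac{16\pi}{3}\frac{(g-1)\eps^3}{|Y|}.
\]
\end{theorem}

\begin{proof}
Rescale so that $\eps=1$, and put $q=-K=k_1^2\in[0,1)$. Then $\mu=1-qt^2$ and $|\Omega|=\int_\Sigma(2-\frac23q)$. We must compare $T-2|\Omega|$ with $4\int_\Sigma q=16\pi(g-1)$.

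\emph{Upper bound.} Take $U=y+c(y)tn$. By \eqref{eq:density}, the part of $\mu|\nabla U|^2$ that is even in $t$ equals
\[
2+c^2(1-3qt^2)+4(1-c)^2\frac{qt^2}{1-qt^2}+\frac{t^2(1+qt^2)}{1-qt^2}|dc|^2 .
\]
The averages of the two fractions over $t\in(-1,1)$ are at most $\frac q3+\frac{q^2}{5(1-q)}$ and $\frac13+\frac{2q}{5(1-q)}$. Choosing $c=2q-q^2$ gives
\[
\frac T2\le\int_\Sigma 2+q^2(2-q)^2(1-q)+\frac4{15}(1-q)^3(5q-2q^2)+\frac4{15}(5-4q-q^2)|dq|^2 .
\]
On a minimal surface, the classical identity $\Delta\log(-K)=4K$ gives $q\Delta q=|dq|^2-4q^3$. Multiplying by $q^j$ and integrating yields $\int q^j|dq|^2=\frac4{j+2}\int q^{j+3}$ for $j=0,1,2$. Hence
\[
\frac T2\le\int_\Sigma2+\frac43q-\frac{q^2}{45}\big(24-12q-29q^2+33q^3\big).
\]
The bracket is at least $12-29q^2(1-q)\ge12-\frac{116}{27}>0$. Therefore $T-2|\Omega|\le4\int_\Sigma q$.

\emph{Lower bound.} Let $\sigma$ be a matrix field with divergence-free rows and $\sigma n=0$ on $\partial\Omega$. Then $\int\sigma:J=\int\tr\sigma$, so $T\ge\int(2\tr\sigma-|\sigma|^2)$. Equivalently,
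\[
T-2|\Omega|\ge\int_\Omega\big(1-|I-\sigma|^2\big).
\]
Extend $n$ as $\nabla t$. Put $K_t=-q/(1-qt^2)$ and $M=(\dv n)\Pi-\nabla n$. The tangential eigenvalues of $\nabla n$ are $-k_i/(1-tk_i)$, with sum $2tK_t$ and product $K_t$. Also $\partial_t\dv n=-|\nabla n|^2$, and $\mu K_t$ is independent of $t$. It follows that
\[
\dv\Pi=-2tK_tn,\qquad \dv M=-2K_tn,\qquad \dv(K_tnn^\top)=0 .
\]
Thus $\sigma=\Pi+b(t)M+a(t)K_tnn^\top$ is allowed whenever $a'=2t+2b$ and $a(\pm1)=0$. It gives
\[
T-2|\Omega|\ge\int_\Sigma\int_{-1}^1\Big(-2aq-\frac{a^2q^2+2b^2q(1+qt^2)}{1-qt^2}\Big)dt\,dA .
\]
For $(a,b)=(t^2-1,0)$ the integrand is at least $q(1-t^2)$, because $q(1-t^2)\le1-qt^2$. This yields $\frac43\int q$. For $(a,b)=(2t^2-2,t)$ the inner integral is at least $4q-\frac{88}{15}\frac{q^2}{1-q}$. This is at least $4q(1-3\lambda^2)$ when $\lambda^2\le\frac12$, and for larger $\lambda$ the first choice suffices.
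\end{proof}

So every nonplanar TPMS shell exceeds $\frac23\rho$, and the genus term in \eqref{eq:general} is necessary. For a fixed surface and $\eps\to0$, the two sides of \eqref{eq:sharp} differ by $O(\eps^5)$ if the surface is minimal. Otherwise they differ at order $\eps$, by the equality case in~\cite{ZL}.

Since $\rho|Y|=2\eps|\Sigma|+O(\eps^3)$, we can also distinguish between TPMS, which all have the same average ADC.

\begin{corollary}\label{cor:rank}
For a fixed TPMS, as $\rho\to0$,
\[
\kav=\frac23\rho+\frac{2\pi}{3}\frac{(g-1)|Y|^2}{|\Sigma|^3}\,\rho^3+O(\rho^5).
\]
\end{corollary}

In a genus-three cell of unit volume, the P, D and gyroid surfaces have areas about $2.345$, $2.418$ and $2.454$~\cite{Schoen}. Their cubic coefficients are about $0.325$, $0.296$ and $0.283$. At equal small volume fraction, P therefore conducts best of the three.

\subsection{Relation to the Hashin--Shtrikman bound}

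The Hashin--Shtrikman bound is $\kappa^{HS}(\rho)=2\rho/(3-\rho)\ge\frac23\rho+\frac29\rho^2$. Theorem~\ref{thm:general} and Corollary~\ref{cor:rank} give the following.

\begin{corollary}
Every shell lattice with $\lambda\le\lambda_*$ satisfies
\[
\kappa^{HS}(\rho)-\kav\ge\frac29\rho^2-C(\lambda_*)\frac{(g-1)\eps^3}{|Y|}.
\]
For a fixed TPMS, the left side equals $\frac29\rho^2+O(\rho^3)$.
\end{corollary}

The attainment of $\kappa^{HS}$ by thin cubic TPMS shells, suggested in~\cite{ZL}, thus holds to first order in $\rho$ and fails at second order. Moreover $\rho|Y|\ge\frac43\eps|\Sigma|$. Hence any shell that comes within $\rho^2/9$ of $\kappa^{HS}$ must have $g-1\ge c(\lambda_*)|\Sigma|^3/(|Y|^2\rho)$.

\subsection{Fifth-order accuracy}

\begin{theorem}\label{thm:fifth}
Fix $\Sigma$ and $p$. Let $\xi=\Pi p+\nabla_\Sigma\bar u$, where $\bar u$ solves $\dv_\Sigma\xi=0$. Then
\[
|Y|\,p\cdot k_\eps p=2\eps\int_\Sigma|\xi|^2+\frac23\eps^3\int_\Sigma\big(|B\xi|^2-K|\xi|^2\big)+O(\eps^5).
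\]
If $\Sigma$ is minimal, the cubic term is isotropic:
\[
|Y|\,k_\eps=2\eps\int_\Sigma\Pi+\frac{32\pi}{9}(g-1)\eps^3I+O(\eps^5).
\]
\end{theorem}

\begin{proof}
On tangent vectors, $A_t:=\mu(I-tB)^{-2}=I+tA_1+t^2(B^2-KI)+t^3A_3+O(t^4)$. The trial temperature $v=p\cdot y+\bar u(y)$ has energy $\iint\xi\cdot A_t\xi\,dt\,dA$, which has the stated expansion.

Let $\varphi$ be $v$ minus the exact temperature. The energy of $v$ exceeds the minimum by
\[
\|\nabla\varphi\|^2=\int_\Omega\nabla v\cdot\nabla\varphi=\iint A_t\xi\cdot\nabla_\Sigma\varphi\,dt\,dA .
\]
The term $I$ contributes nothing, since $\dv_\Sigma\xi=0$. After integration by parts in $y$ and in $t$, the term $tA_1$ contributes $-\frac12\iint(\eps^2-t^2)\,\partial_t\varphi\,\dv_\Sigma(A_1\xi)$. This and the remaining terms are $O(\eps^{5/2})\|\nabla\varphi\|$. Hence $\|\nabla\varphi\|^2=O(\eps^5)$.

On a minimal surface, $\xi=\Pi p$ and $B^2=-K\Pi$. The Gauss map covers the sphere $g-1$ times, so $\int(-K)\Pi=\frac{8\pi}3(g-1)I$.
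\end{proof}

\section{Conclusion}\label{sec:concl}

At finite thickness a shell lattice can exceed the bound $\frac23\rho$, but only by an amount proportional to $g-1$. The sharp constant $16\pi/3$ is established for all surfaces with $\lambda\le\lambda_0$, and for minimal surfaces at every admissible thickness. For nonminimal surfaces with $\lambda>\lambda_0$ we obtain only the constant $C(\lambda)$, and our proof does not keep it bounded as $\lambda\to1$. We have not computed $\lambda_0$. We conjecture that \eqref{eq:sharp} holds for every admissible shell.

\appendix

\section{Auxiliary lemmas}\label{app:aux}

In all appendices we rescale so that $\eps=1$. Unmarked norms are $L^2$ norms.

Here and in Appendix~\ref{app:general} we assume that every nonzero period has length at least $10$. This is arranged by lifting to a finite cover of the torus and keeping one component. The lifted field still satisfies \eqref{eq:EL}, so $T$, $|\Omega|$ and $g-1$ are all multiplied by the same degree.

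Since $|k_i|\le1$, for $r\le\frac12$ each $y\in\Sigma$ has a neighbourhood $D(y,r)$ that is a graph over the tangent disc of radius $r$, with uniform $C^2$ bounds. Choose points $y_i$ so that the discs $D_i^0=D(y_i,\frac1{10})$ cover $\Sigma$ and the discs $D_i'=D(y_i,\frac25)$ have uniformly bounded overlap. Put $D_i=D(y_i,\frac15)$. Choose $\zeta_i\in C_c^\infty(D_i;[0,1])$, equal to $1$ on $D_i^0$, with uniform $C^2$ bounds. Then $\varphi_i=\zeta_i/\sum_j\zeta_j$ is a partition of unity with uniform $C^2$ bounds.

\begin{lemma}\label{lem:iso}
Every nonnegative $\psi\in H^1(\Sigma)$ satisfies $\int_\Sigma K\psi\le3\int_\Sigma|d\psi|$.
\end{lemma}

\begin{proof}
By the coarea formula it suffices to show that $3\operatorname{Per}(E)-\int_EK\ge0$ for all sets $E$ of finite perimeter. Let $E$ minimize this functional. If $E$ is empty or all of $\Sigma$, the value is nonnegative because $g\ge1$.

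Otherwise, by the regularity theory for perimeter minimizers on surfaces, $\partial E$ consists of finitely many smooth closed curves, say $m$, with geodesic curvature $|k_g|=|K|/3\le\frac13$. Their curvature in space is at most $2$. A curve that lifts to a closed curve in $\R^3$ has length at least $\pi$, by Fenchel's theorem. Any other has length at least $10$. Since $\chi(E)\le m$, Gauss--Bonnet gives
\[
\int_EK\le2\pi m+\tfrac13\operatorname{Per}(E)\le\tfrac73\operatorname{Per}(E).\qedhere
\]
\end{proof}

The next lemma says that the image plane of an almost harmonic map turns only as much as the genus allows.

\begin{lemma}\label{lem:gauss}
Let $X-y$ be a smooth $\R^3$-valued function on $\Sigma$. Let $\mathcal B$ be the union of those $D_i$ for which $D_i^0$ contains a point with $|dX|\le1$. For each $\delta\in(0,1]$ there is a function $0\le w\le\delta$, lying in $W^{2,p}$ for all finite $p$, such that $\varrho^2:=|dX|^2+w^2$ is positive and $G:=dX\,dX^\top/\varrho^2$ satisfies
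\[
\|dG\|^2\le C(g-1)+C\delta|\mathcal B|+C_\delta\|\Delta X\|^2 .
\]
Here $C$ is absolute and $C_\delta$ depends only on $\delta$.
\end{lemma}

\begin{proof}
\emph{Choice of $w$.} Let $\psi$ minimize $\int(\delta^{-2}|d\psi|^2+\psi^2-2K\psi)$ over nonnegative functions in $H_0^1(\mathcal B)$. Truncation shows $\psi\le1$. As the solution of an obstacle problem, $\psi$ lies in $W^{2,p}_{\rm loc}(\mathcal B)$ and satisfies $K+\delta^{-2}\Delta\psi\le\psi$ almost everywhere in $\mathcal B$~\cite{KS}. Comparing $\psi$ with its multiples and using Lemma~\ref{lem:iso}, we get
\[
\delta^{-2}\|d\psi\|^2+\|\psi\|^2=\int K\psi\le3|\mathcal B|^{1/2}\|d\psi\| .
\]
Hence $\|\psi\|^2\le\frac94\delta^2|\mathcal B|$, and so $\int\psi\le\frac32\delta|\mathcal B|$.

Put $\zeta=1-\prod(1-\zeta_i)$, the product running over the discs that form $\mathcal B$. Let $w=\delta\zeta e^{-\psi/\delta^2}$. As $\zeta=1$ near $\{|dX|\le1\}$, we have $\varrho\ge\delta e^{-1/\delta^2}$ everywhere, and $\varrho\ge1$ on the support of $d\zeta$. Now
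\[
\Theta:=Kw^2-w\Delta w+|dw|^2=w^2(K+\delta^{-2}\Delta\psi)+\delta^2e^{-2\psi/\delta^2}(|d\zeta|^2-\zeta\Delta\zeta).
\]
Therefore
\begin{equation}\label{eq:Theta}
\int_\Sigma\Theta/\varrho^2\le\int\psi+C\delta^2|\mathcal B|\le C\delta|\mathcal B|.
\end{equation}

\emph{An integral identity.} Take a conformal coordinate $z$, with metric $e^{2\phi}|dz|^2$. Put $\omega=X_z\in\mathbb C^3$ and $m=\frac12e^\phi w$. In $\mathbb C^4$ define
\[
Z=(\omega,m),\quad Z'=(\omega_z,2m_z),\quad Z''=(\omega_{\bar z},0),\qquad
a=\frac{Z'\cdot\bar Z}{|Z|^2},\quad b=\frac{Z''\cdot\bar Z}{|Z|^2}.
\]
Then $|Z|^2=\frac14e^{2\phi}\varrho^2$, $G=\operatorname{Re}(\omega\omega^*)/|Z|^2$ and $(\log|Z|^2)_z=a+\bar b$. Set $E'=|Z'-aZ|^2/|Z|^2$ and $E''=|Z''-bZ|^2/|Z|^2$. When we differentiate, the terms containing $\omega_{z\bar z}$ cancel, and
\[
a_{\bar z}-b_z=E'-E''+\frac{2(mm_{z\bar z}-|m_z|^2)}{|Z|^2}=E'-E''-\frac{e^{2\phi}\Theta}{2\varrho^2}.
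\]
The last step uses $\phi_{z\bar z}=-\frac14Ke^{2\phi}$. The forms $b\,d\bar z$ and $(a-2\phi_z)dz=\partial\log\varrho^2-\bar b\,dz$ are globally defined. Applying Stokes' theorem to their sum, and writing $d^2z$ for Lebesgue measure in the coordinate, we obtain
\begin{equation}\label{eq:degree}
\int E'\,d^2z=\int E''\,d^2z+2\pi(g-1)+\frac12\int_\Sigma\frac{\Theta}{\varrho^2}.
\end{equation}
Here $E''\,d^2z\le|\Delta X|^2\,dA/(4\varrho^2)$. Finally,
\[
\partial_z\frac{\omega\omega^*}{|Z|^2}=\frac{(\omega_z-a\omega)\omega^*+\omega(\omega_{\bar z}-b\omega)^*}{|Z|^2},
\]
so $|G_z|^2\le2(E'+E'')$. The lemma follows from \eqref{eq:Theta} and \eqref{eq:degree}.
\end{proof}

\section{Proof of the general bound}\label{app:general}

We prove $T-2|\Omega|\le C(g-1)$. Constants $C,c>0$ depend only on $\lambda_*$, and subscripts indicate any further dependence. The Jacobian $\mu$ and the matrix $I-tB$ are bounded above and below by such constants.

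Let $\mathcal P$ be the set of orthogonal projections of rank two, and let $\Omega_i$ be the part of the shell over $D_i'$. Define
\[
\ell_i=\min_{P\in\mathcal P}\|J-P\|_{L^2(\Omega_i)},\qquad \D=\sum_i\ell_i^2 ,
\]
and let $P_i=I-N_iN_i^\top$ attain the minimum. We shall build a trial field whose errors are bounded by $C(g-1)$ plus a small multiple of $\D$, and then absorb $\D$. There are five steps.

\paragraph{Step i.} \emph{Let $h_i$ be the function $N_i\cdot y$ on $D_i$, minus its mean. Then}
\begin{equation}\label{eq:flat}
\int_{D_i}\big(|P_in|^4+h_i^2\big)\le C\ell_i^2 .
\end{equation}

\begin{proof}
Drop the index $i$. For $\psi\in H^1_0(D';\R^3)$, the divergence theorem gives $\int_\Omega P:\nabla(t\psi)=2\int_\Sigma(1+K)\psi\cdot Pn$. By \eqref{eq:EL},
\begin{equation}\label{eq:weak}
\Big|\int_\Sigma(1+K)\,\psi\cdot Pn\Big|\le C\ell\,\|\psi\|_{H^1}.
\end{equation}
Take $\psi=\eta^4|Pn|^2Pn$, where $\eta$ is a cutoff in $D'$ equal to $1$ on $D$. Since $dn$ is bounded, $\|\psi\|_{H^1}\le C\|\eta^2|Pn|^2\|$. As $1+K\ge1-\lambda_*^2$, we obtain $\int\eta^4|Pn|^4\le C\ell^2$.

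A computation in a principal frame shows
\[
K\,Pn\,dA=-d\big[(N\times n)\,d(N\cdot n)\big],
\]
and the form in brackets has size at most $|Pn|^2$. So $KPn$ has norm at most $C\ell$ in $H^{-1}(D)$. By \eqref{eq:weak}, so does $Pn$.

The identity $N=(N\cdot n)(n-Pn)+|Pn|^2N$ gives, in graph coordinates,
\[
\partial_\alpha h=-(N\cdot n)\,\partial_\alpha y\cdot Pn+|Pn|^2\,N\cdot\partial_\alpha y .
\]
The factor $(N\cdot n)\partial_\alpha y$ and the area density are uniformly Lipschitz. Hence $\|\partial_\alpha h\|_{H^{-1}}\le C\ell$. Ne\v cas' inequality on a disc, $\|h-\text{mean}\|\le C\sum_\alpha\|\partial_\alpha h\|_{H^{-1}}$~\cite{Necas}, completes the proof.
\end{proof}

\paragraph{Step ii.} \emph{There are smooth maps $X_s$, $s\ge1$, with $X_s-y$ an $\R^3$-valued function, such that, writing $e_s=|dX_s-\Pi|$,}
\begin{gather}
|X_s-y|\le Cs,\qquad \|X_s-y\|^2\le Cs\D,\qquad \|\Delta X_s\|^2\le C\D/s,\label{eq:heat}\\
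\int_\Sigma\min(e_s^2,e_s^4)\le C\D,\qquad |\mathcal B_s|\le C\D .\label{eq:bad}
\end{gather}
\emph{Here $\mathcal B_s$ is the set in Lemma~\ref{lem:gauss} for $X_s$. Moreover, for every increasing sequence $(s_j)$,}
\begin{equation}\label{eq:orth}
\sum_j\|dX_{s_j}-dX_{s_{j+1}}\|^2\le C\D .
\end{equation}

\begin{proof}
Put $X_0=y-\sum\varphi_ih_iN_i$ and $F=\sum\varphi_iP_i\Pi$. Then $|X_0-y|+|\Delta X_0|\le C$ and $dX_0=F-\sum h_iN_i\,d\varphi_i$. Since $|P_i\Pi-\Pi|=|P_in|$, Step i gives
\begin{equation}\label{eq:X0}
\|X_0-y\|^2+\|dX_0-F\|^2+\int_\Sigma|F-\Pi|^4\le C\D .
\end{equation}
For $\psi\in H^1(\Sigma;\R^3)$, equations \eqref{eq:grad} and \eqref{eq:EL} give
\[
2\int_\Sigma F:d\psi=\int_\Omega\Big(\sum\varphi_iP_i-J\Big):\nabla\psi\le C\sqrt\D\,\|d\psi\| .
\]
So the mean-zero solution $W$ of $\Delta W=\Delta X_0$ has $\|dW\|^2\le C\D$.

Let $X_s=X_0+(e^{s\Delta}-1)W$ be the heat flow of $X_0$. The maximum principle gives $|\Delta X_s|\le C$, hence $|X_s-X_0|\le Cs$. Expansion in eigenfunctions shows that each of
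\[
s^{-1}\|X_s-X_0\|^2,\quad s\|\Delta X_s\|^2,\quad\|dX_s-dX_0\|^2,\quad\sum_j\|dX_{s_j}-dX_{s_{j+1}}\|^2
\]
is at most $\|dW\|^2$. With \eqref{eq:X0}, this proves \eqref{eq:heat}, \eqref{eq:orth} and the first part of \eqref{eq:bad}.

It remains to show that $\int_{D_i}\min(e_s^2,e_s^4)\ge c$ for each disc forming $\mathcal B_s$. This is clear if $\|e_s\|_{L^2(D_i)}\ge1$. Otherwise we use $|\Delta(X_s-y)|\le C$ and the uniform Lipschitz bound on the metric in graph coordinates. Interior elliptic estimates~\cite{GT} then bound $d(X_s-y)$ in $C^{1/2}$ on $D(y_i,\frac3{20})$. At some point of $D_i^0$ we have $e_s\ge\sqrt2-1$. Hence $e_s\ge\frac15$ on a disc of radius $c$.
\end{proof}

\paragraph{Step iii.} \emph{Construction of the trial field.} Fix $0<\beta\le\frac12$, $0<\delta\le\frac1{100}$ and $1\le s<s'$, to be chosen in Step v, such that
\begin{equation}\label{eq:close}
\|dX_s-dX_{s'}\|^2\le C\beta^2\D .
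\end{equation}
Apply Lemma~\ref{lem:gauss} to $X_{s'}$ and put $\gamma=\|dG\|$. By Step ii,
\begin{equation}\label{eq:gamma}
\gamma^2\le C(g-1)+(C\delta+C_\delta/s')\D .
\end{equation}
Let $Q=f(G)$, where $f:\R\to[0,1]$ is smooth, equals $1$ near $0$ and vanishes on $[\beta^2,\infty)$. Then $0\le Q\le I$ and $|dQ|\le C_\beta|dG|$. Since $G$ has rank at most two, $Q$ has the eigenvalue $1$ at every point.

On $\mathcal O=\{|G-\Pi/2|<\frac15\}$, two eigenvalues of $G$ exceed $\beta^2$. So $Q=NN^\top$ there, where $N$ is the unit vector in $\ker G$ with $N\cdot n>0$. On $\mathcal O$ we have $|dN|\le C|dG|$ and $N^\top dX_{s'}=0$. The latter gives $|\Pi N|\le\min(e_{s'},1)$, so by \eqref{eq:bad},
\begin{equation}\label{eq:tilt}
\int_{\mathcal O}|N-n|^4\le C\D .
\end{equation}

Let $\mathcal A=\{e_{s'}>\frac1{100}\}$. By \eqref{eq:bad}, $\int_{\mathcal A}(1+\varrho^2)\le C\D$. Outside $\mathcal A$ we have $|G-\Pi/2|<\frac1{20}$, so $Q\,dX_{s'}=0$ there. Everywhere, $|Q\,dX_{s'}|^2=\varrho^2\tr(Q^2G)\le2\beta^2\varrho^2$. Together with \eqref{eq:close} this yields
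\begin{equation}\label{eq:QX}
\|Q\,dX_s\|^2\le C\beta^2\D .
\end{equation}

Our trial field is $U=x-Q(y)\big(x-X_s(y)\big)$, where $x-X_s=tn+(y-X_s)$. Write $(\nabla Q)v$ for the matrix with columns $(\partial_jQ)v$. Then
\[
\nabla U=I-Q+R,\qquad R=Q\nabla X_s-(\nabla Q)(y-X_s)-t(\nabla Q)n .
\]
By \eqref{eq:heat} and \eqref{eq:QX},
\begin{equation}\label{eq:R}
\|R\|^2\le C\beta^2\D+C_\beta s^2\gamma^2 .
\end{equation}

\paragraph{Step iv.} \emph{The cross term satisfies}
\begin{equation}\label{eq:cross}
\Big|\int_\Omega(I-Q):R\Big|\le C\beta\D+C_\beta s\gamma^2 .
\end{equation}

\begin{proof}
Since $(I-Q)Q=0$ outside $\mathcal A$, the first term of $R$ contributes at most $C|\mathcal A|^{1/2}\|Q\,dX_s\|\le C\beta\D$. By \eqref{eq:heat}, the second contributes at most $C_\beta\gamma\sqrt{s\D}$.

For the third, let $\chi$ be a smooth cutoff function of $|G-\Pi/2|$, equal to $1$ below $\frac1{20}$ and to $0$ above $\frac1{10}$. Then $1-\chi$ and $d\chi$ vanish outside $\mathcal A$, and $\|d\chi\|\le C(\sqrt\D+\gamma)$. The part weighted by $1-\chi$ contributes at most $C_\beta\gamma\sqrt\D$.

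Over $\mathcal O$ we have $(I-Q):(\nabla Q)n=(N\cdot n)\dv N$. In an oriented orthonormal frame put $\Xi=\partial_1N\times\partial_2n+\partial_1n\times\partial_2N$. A principal frame shows that $n\cdot\Xi=-\tr(dN\,B^*)$. Hence, by \eqref{eq:grad},
\[
\int_\Omega\chi\,t\,(N\cdot n)\dv N=\frac23\int_\Sigma\chi\,(N\cdot n)\,n\cdot\Xi=\frac23\int_\Sigma\chi\,(N-\Pi N)\cdot\Xi .
\]
The vectors $\partial_\alpha n\times\Pi N$ are normal and have length at most $|N-n|$. Also $n\cdot dN=(n-N)\cdot dN$. Thus $|\Pi N\cdot\Xi|\le C|N-n|^2|dN|$, and by \eqref{eq:tilt} this term contributes at most $C\gamma\sqrt\D$.

For the remaining term we use
\[
d\big[n\cdot(N\times dN)\big]=\big(2n\cdot(\partial_1N\times\partial_2N)-N\cdot\Xi\big)\,dA .
\]
Stokes' theorem gives $|\int\chi\,N\cdot\Xi|\le C\gamma^2+C\gamma\|d\chi\|\le C\gamma^2+C\gamma\sqrt\D$. Young's inequality now yields \eqref{eq:cross}.
\end{proof}

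\paragraph{Step v.} \emph{Choice of the parameters.} By \eqref{eq:EL},
\[
\int_\Omega|\nabla U|^2=T+\|\nabla U-J\|^2\ge T+\tfrac12\|I-Q-J\|^2-\|R\|^2 .
\]
If the eigenvalues of $Q$ are $1,q_2,q_3$, then $2-|I-Q|^2\ge q_2^2+q_3^2\ge\dist(I-Q,\mathcal P)^2$. Expanding $|\nabla U|^2$ and using \eqref{eq:R} and \eqref{eq:cross}, we get
\[
T-2|\Omega|+\mathcal L\le C\beta\D+C_\beta s^2\gamma^2,\qquad
\mathcal L:=\tfrac12\|I-Q-J\|^2+\int_\Omega\dist(I-Q,\mathcal P)^2 .
\]
In the definition of $\ell_i$, test with the projection nearest to the mean of $I-Q$ on $D_i'$. Poincar\'e's inequality gives $\D\le C\mathcal L+C_\beta\gamma^2$.

None of these constants depends on $\delta$, $s$ or $s'$. We may therefore fix $\beta=\beta(\lambda_*)$ so small that \eqref{eq:close} implies
\begin{equation}\label{eq:final}
T-2|\Omega|\le-c_1\D+C_1s^2\gamma^2 ,
\end{equation}
with $c_1,C_1>0$ depending only on $\lambda_*$.

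Put $s_1=1$. Given $s_j$, choose first $\delta_j\le\frac1{100}$ and then $s_{j+1}>s_j$ so that, with the constants of \eqref{eq:gamma},
\[
C_1s_j^2\big(C\delta_j+C_{\delta_j}/s_{j+1}\big)\le c_1 .
\]
This sequence depends only on $\lambda_*$. By \eqref{eq:orth}, some $j\le m:=\lceil\beta^{-2}\rceil$ satisfies \eqref{eq:close} with $(s,s')=(s_j,s_{j+1})$. Take $\delta=\delta_j$. Then \eqref{eq:gamma} and \eqref{eq:final} give $T-2|\Omega|\le Cs_m^2(g-1)$. This proves Theorem~\ref{thm:general}.\qed

\section{Proof of the sharp bound}\label{app:sharp}

Now all constants are absolute and $\lambda$ is small. We have no control on the derivatives of the curvature of $\Sigma$, so we use the normal coordinates of a nearby surface. Give $\mathcal M=\Sigma\times(-10,10)$ the flat metric pulled back by $(y,t)\mapsto y+tn$. In $\mathcal M$ the shell is $\{|t|<1\}$, and $|\nabla t|=1$, $|\nabla^2t|\le C\lambda$.

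\paragraph{Step i.} \emph{There is a smooth surface $S\subset\mathcal M$, isotopic to $\Sigma$, with unit normal $\nu$ and shape operator $B_S=-d\nu$, such that on $S$}
\begin{equation}\label{eq:S}
\tr B_S=t,\qquad |t|+|\nu-\nabla t|+|B_S|\le C\lambda .
\end{equation}

\begin{proof}
On $\{|t|<8\}$, let $t_0$ be the convolution of $t$ with a fixed smooth radial kernel supported in the unit ball. This is well defined because $\mathcal M$ is flat. We have $|t_0-t|+|\nabla t_0-\nabla t|\le C\lambda$ and $|\nabla^jt_0|\le C_j\lambda$ for $j\ge2$. So $S_0=\{t_0=0\}$ is a graph over $\Sigma$. Its shape operator $B_0$ and each derivative of $B_0$ are $O(\lambda)$.

For the normal graph of a function $v$ over $S_0$, the equation in \eqref{eq:S} takes the form
\[
(1-\Delta)v=(\tr B_0-t)|_{S_0}+\mathcal R(v),\qquad \mathcal R(0)=0 .
\]
The first term on the right is $O(\lambda)$ in $C^{0,1}$. The remainder $\mathcal R$ consists of $|B_0|^2v$, the terms of the mean curvature operator that are at least quadratic in $v$, and $v+t(y)-t(y+v\nu_0)$. For fixed $L$, on the ball $\|v\|_{C^{2,1/2}}\le L\lambda$, each of these is Lipschitz into $C^{0,1/2}$ with constant $C_L\lambda$. For the last one, this holds because $1-\nu_0\cdot\nabla t(y+v\nu_0)$ has $C^{0,1}$ norm at most $C_L\lambda$.

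The maximum principle and interior Schauder estimates~\cite{GT} bound $(1-\Delta)^{-1}:C^{0,1/2}(S_0)\to C^{2,1/2}(S_0)$ by an absolute constant. Choose $L$ large and then $\lambda$ small. The contraction principle gives a solution, which is smooth by elliptic regularity.
\end{proof}

From now on $y$, $B$, $k_i$ and $K$ refer to $S$, and $\Hm=k_1+k_2=t|_S$. Put $\mathcal E=\int_S(\Hm^2+K^2)$.

\paragraph{Step ii.} \emph{In the normal coordinates $x=y+r\nu$ of $S$, the shell is $\{r_-(y)<r<r_+(y)\}$, where}
\begin{equation}\label{eq:ends}
r_\pm=\pm1-\Hm+O(|d\Hm|^2).
\end{equation}

\begin{proof}
Let $\theta(r)=t(y+r\nu)$ for $|r|\le2$. Then $\theta(0)=\Hm$ and $1-\theta'(0)^2=|d\Hm|^2$. Since $\nabla^2t\,\nabla t=0$, we have $|\theta''|\le C\lambda(1-\theta'^2)$. Gronwall's inequality gives $0\le1-\theta'\le C|d\Hm|^2$. So $\theta=\pm1$ has a unique solution $r_\pm$, and it satisfies \eqref{eq:ends}.

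The normal map from $\{r_-\le r\le r_+\}$ to $\overline\Omega$ is a local diffeomorphism taking boundary to boundary, hence a covering. It has one sheet because $S$ is isotopic to $\Sigma$.
\end{proof}

\paragraph{Step iii.} \emph{We have}
\begin{equation}\label{eq:errors}
\int_S\Big((|\Hm|+|K|)\,|d\Hm|^2+|dK|^2\Big)\le C\lambda\mathcal E .
\end{equation}

\begin{proof}
The Hessian of $\Hm=t|_S$ is $\nabla^2t|_{TS}+(\nu\cdot\nabla t)B=O(\lambda)$. Integration by parts gives $\int|d\Hm|^4\le C\lambda\int|\Hm||d\Hm|^2$, hence $\int|d\Hm|^4\le C\lambda^2\int\Hm^2$. The first term of \eqref{eq:errors} is now bounded by Cauchy--Schwarz.

For the second, pair Simons' identity $\Delta B=\nabla^2\Hm+\Hm B^2-|B|^2B$ with $|B|^2B$ and integrate by parts:
\[
\int|B|^2|\nabla B|^2\le C\int|B|^2|\nabla B||d\Hm|+C\int|B|^6 .
\]
It follows that
\[
\int|dK|^2\le C\int|B|^2|\nabla B|^2\le C\int\big(|B|^2|d\Hm|^2+|B|^6\big).
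\]
Since $|B|^2=\Hm^2-2K$ and $|B|\le C\lambda$, the right side is at most $C\lambda\mathcal E$.
\end{proof}

\paragraph{Step iv.} \emph{Energy of the trial field.} Take $U=y+f\nu$ with $f=-Kr$. Now $\mu=1-r\Hm+r^2K$. With $\mu_i=\mu/(1-rk_i)^2$ one checks
\[
\mu_1+\mu_2=2+\frac{r^2(\Hm^2-4K)}\mu,\qquad k_1\mu_1+k_2\mu_2=\Hm+\frac{r(\Hm^2-4K)}\mu .
\]
Insert these in \eqref{eq:density} and use $1/\mu=1+r\Hm-r^2K+O(\Hm^2+K^2)$. For $|r|\le2$ we obtain
\begin{align*}
\mu\big(|\nabla U|^2-2\big)={}&2r\Hm+r^2(\Hm^2-6K)+(2r-4r^3)\Hm K+(1-8r^2+4r^4)K^2\\
&+O\big(\lambda(\Hm^2+K^2)+|dK|^2\big).
\end{align*}
The integral of the explicit terms over $|r+\Hm|<1$ is
\[
-4K-\tfrac{10}3\Hm^2-\tfrac{26}{15}K^2+O\big(\lambda(\Hm^2+K^2)\big).
\]
By \eqref{eq:ends}, moving the endpoints to $r_\pm$ changes it by $O\big((|\Hm|+|K|)|d\Hm|^2\big)$. Now integrate over $S$, which has genus $g$, and use \eqref{eq:errors}:
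\[
T-2|\Omega|\le16\pi(g-1)-\big(\tfrac{26}{15}-C\lambda\big)\mathcal E .
\]
For $\lambda\le\lambda_0$ the bracket is at least $1$. Dividing by $3|Y|$ gives \eqref{eq:sharp}.

Equality forces $\mathcal E=0$. Then $S$ is planar and $t=0$ on $S$, so $\Sigma=S$. Conversely, a planar shell has $g=1$ and $\kav=\frac23\rho$. This proves Theorem~\ref{thm:sharp}.\qed

\end{document}
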